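\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\OC}{\mathcal{O}_C}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oc}{\omega_C}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The Vanishing of Theta Functions in the KP Directions]
      {The Vanishing of Theta Functions in the KP Directions: Arbitrary Rank and Arbitrary Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula of Segal--Wilson and Fay gives the order of vanishing of Riemann's theta function in the direction attached to a point of a curve. We extend it to the theta functions of vector bundles of any rank, and to the directions attached to any effective divisor in the smooth locus of an integral curve. The order is an explicit maximum of sums of dimensions of linear systems. A similar formula gives the order of contact with every Brill--Noether locus, in every degree. The only exception is the case of rank one and a non-reduced divisor, where we show that these dimensions do not determine the order.
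\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g$, let $\Theta\subset\mathrm{Pic}^{g-1}(C)$ be its theta divisor and let $\vartheta$ be Riemann's theta function. A point $p\in C$ determines a line $X_p\subset H^1(\OC)$, the direction of the first KP flow. Segal and Wilson \cite[Prop.\ 8.6]{sw} and Fay \cite{fay} computed the order of vanishing of $\vartheta$ in this direction at any $\cL\in\Theta$. Their result can be written as
\begin{equation}\label{SW}
  \ord_\cL(\vartheta,X_p)=\sum_{n\in\Z}\min\{h^0(\cL(np)),h^1(\cL(np))\}.
\end{equation}
Birkenhake and Vanhaecke \cite{bv} interpreted this number as an inflectionary weight. They noted that no geometric proof was known of the fact that the order is finite, and they asked for a geometric treatment of singular curves.

In this paper we replace $\cL$ by a torsion-free sheaf $E$ of any rank $r$ on an integral curve, and $p$ by any effective divisor $D$ in the smooth locus. The line $X_p$ becomes the image $X_D$ of
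$$
  H^0\bigl((\End E)(D)|_D\bigr)\lra H^1(\End E),
$$
which consists of the directions of the (matrix) KP flows with poles bounded by $D$. For a line bundle on a smooth curve, $X_D$ is the cone over the secant or osculating space of the canonical curve spanned by $D$. When $\chi(E)=0$, the role of $\vartheta$ is played by the determinant of cohomology, and $\ord_E(\vartheta,X_D)$ is the least number of derivatives along these flows needed to obtain a non-zero value at $E$. For a divisor $F$ with positive part $F^+$ put
$$
  \delta(F)=h^0(E(F))-r\deg F^+ .
$$
Our main formula (Theorem \ref{order}) says that, if $r\geq2$ or if $D$ is reduced, then
\begin{equation}\label{main}
  \ord_E(\vartheta,X_D)=\max_{F,\,j}\ \bigl(\delta(F)+\delta(F+D)+\cdots+\delta(F+(j-1)D)\bigr),
\end{equation}
where $j\geq1$ and $F$ runs over the divisors supported on the support of $D$. For $D=p$ this means that \eqref{SW} holds unchanged in every rank. For $D$ of large degree it becomes the Riemann singularity theorem and Laszlo's extension of it to vector bundles \cite{laszlo}.

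Formula \eqref{main} comes from a finer statement, valid for any $\chi(E)$. For fixed $j$, the maximum over $F$ is the number of sections modulo $t^j$ of a general deformation of $E$ along the flows (Theorem \ref{sections}). This gives all elementary divisors of the cohomology of the deformation, hence its order of contact with every Brill--Noether locus.

The hypothesis in \eqref{main} cannot be removed. For $r=1$ and non-reduced $D$ on a smooth curve, the formula still holds when the points of $D$ are general (Proposition \ref{generalpoints}). But for $r=1$ and $D=2p$ we give two curves of genus $5$ with the same numbers $h^0(\cL(np))$, $n\in\Z$, and different orders of vanishing (Proposition \ref{noformula}).

The closest earlier results that we know are the following. In rank one and at one point, Nakayashiki \cite{nak} refined \eqref{SW} by showing that the term of lowest weight of $\vartheta$ is a Schur function. The tau function form of \eqref{SW} in \cite{sw} already covers rank one sheaves on singular curves; see \cite{acl} for the relation with their theta functions. Which secant varieties of the canonical curve lie in a tangent cone of $\Theta$ is classical \cite[Th.\ VI.1.6]{acgh}, and Casalaina-Martin and Teixidor i Bigas \cite{ct} study tangent cones and multiplicities in higher rank.

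Our proof uses neither tau functions nor \eqref{SW}. As in \cite{cm,ct}, we read off orders of vanishing from sections over infinitesimal arcs. We show that for a general deformation the sections and the dual sections are separated by a valuation at each point of $D$, and this produces the divisor $F$. The argument is modelled on min-max theorems for the generic rank of a space of matrices \cite{lovasz,ikqs}, and one step uses an elementary form of the bilinear identity of \cite{djkm}. We work with the flow lines themselves, where \cite{bv} uses curves tangent to them. So finiteness and singular curves are covered by the same proof.

Section \ref{prel} contains the notation, and Section \ref{def} defines the deformations and the order of vanishing. In Section \ref{core} we count sections over infinitesimal arcs. The formulas are derived in Section \ref{formulas}, and Section \ref{nonred} treats the exceptional case.

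\section{Preliminaries}\label{prel}

From now on $C$ is an integral projective curve over $\CC$, $E$ is a torsion-free coherent sheaf of rank $r\geq1$ on $C$, and $D=\sum_{p\in P}d_p\,p$ is a non-zero effective divisor whose support $P$ consists of smooth points. The letter $F$ always denotes a divisor supported on $P$. We write $h=h^0(E)$, $h'=h^1(E)$ and $\chi=h-h'$.

At each $p\in P$ choose a local coordinate $z$ and a trivialization of $E$. Let
$$
  H=\bigoplus_{p\in P}\CC((z))^r,
$$
a space of column vectors, and let $H_F\subset H$ consist of the elements with poles bounded by $F$. Laurent expansion embeds $W=H^0(C\setminus P,E)$ in $H$. Since $C\setminus P$ is affine,
$$
  H^0(E(F))=W\cap H_F,\qquad H^1(E(F))=H/(W+H_F).
$$
Let $H'$ be the corresponding space of row vectors, paired with $H$ by
$$
  \langle s',s\rangle=\sum_{p\in P}\Res_p\, s's\,dz .
$$
A linear form on $H$ which vanishes on some $H_F$ is given by a unique element of $H'$. Hence $H^1(E(F))^*=W^\perp\cap H_F^\perp$. On a smooth curve this space is $H^0(\oc\otimes E^*(-F))$.

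The \emph{vanishing sequences} $0\leq a_1\leq\cdots\leq a_h$ and $0\leq b_1\leq\cdots\leq b_{h'}$ of $E$ along $D$ are defined by
$$
  h^0(E(-nD))=\#\{k\mid a_k\geq n\},\qquad h^1(E(nD))=\#\{k\mid b_k\geq n\}\qquad(n\geq0).
$$
Write $F=F^+-F^-$ with $F^\pm$ effective and disjoint. By Riemann--Roch,
\begin{equation}\label{delta}
  \delta(F)=h^0(E(F))-r\deg F^+=\chi+h^1(E(F))-r\deg F^- .
\end{equation}
For $j\geq1$ we put
$$
  \mu_j=\sup_F\ \sum_{i=0}^{j-1}\delta(F+iD),\qquad\text{and}\qquad \nu(E,D)=\sup_{j\geq1}\mu_j .
$$
Since $\delta(F)\leq h^0(E(F^+))-r\deg F^+\leq h$, each $\mu_j$ is finite.

\begin{lem}\label{finite}
If $\chi=0$, then $\sum_{k=1}^h(a_k+b_k+1)\leq\nu(E,D)<\infty$.
\end{lem}
\begin{proof}
By \eqref{delta}, $\delta(nD)=\#\{k\mid -a_k\leq n\leq b_k\}$, and summing over $n$ gives the first inequality. The sheaf $E$ is a subsheaf of one direct sum of line bundles and a quotient of another. So there is an $n_0$ such that $h^0(E(F))=0$ if $\deg F<-n_0$ and $h^1(E(F))=0$ if $\deg F>n_0$. In both cases $\delta(F)\leq0$ by \eqref{delta}. Therefore $\nu(E,D)\leq(2n_0+1)h$.
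\end{proof}

\section{Cohomological description of the order of vanishing}\label{def}

Let $\fa_D=\bigoplus_p z^{-d_p}\gl_r[[z]]$ be the space of formal sections of $(\End E)(D)$ along $P$. Consider the group
$$
  G_D=\Bigl\{\gamma=1+\sum_{i\geq1}t^i\gamma_i\ \Big|\ \gamma_i\in\fa_{iD}\Bigr\}
$$
and its subgroup $\Gamma_D$ generated by the \emph{flows} $\exp(tA)$, $A\in\fa_D$. Regluing $E$ along $P$ by $\gamma\in G_D$ gives a deformation $E^\gamma$ of $E$ over $\CC[[t]]$. Explicitly, let $T=\CC[t]/(t^j)$, and write $H_T=H\otimes T$, $W_T=W\otimes T$ and $U=H_0\otimes T$. The reduction $E^\gamma_j$ of $E^\gamma$ modulo $t^j$ equals $E\otimes T$ outside $P$, and its sections near $P$ are those whose expansions lie in $\gamma U$. Thus
$$
  H^0(E_j^\gamma)=W_T\cap\gamma U,\qquad H^1(E_j^\gamma)=H_T/(W_T+\gamma U).
$$
As $E^\gamma_j$ is an iterated extension of $j$ copies of $E$, its Euler characteristic is $j\chi$.

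These groups are computed by a finite matrix. Write $W=H^0(E)\oplus W_1$, choose a complement $H_-\supset W_1$ of $H_0$ in $H$, and let $\pi_+$ and $\pi_-$ be the projections on $H_0$ and $H_-$. The endomorphism $S=\pi_+\gamma$ of $H_0[[t]]$ is the identity modulo $t$, so it is invertible. Put $\Phi=\pi_-\gamma S^{-1}$. Given bases $(s_k)$ of $H^0(E)$ and $(s'_l)$ of $H^1(E)^*$, define
$$
  M^\gamma=\bigl(\langle s'_l,\Phi s_k\rangle\bigr),
$$
an $h'\times h$ matrix with entries in $t\CC[[t]]$.

\begin{lem}\label{matrix}
The complex $W[[t]]\to H[[t]]/\gamma H_0[[t]]$ is homotopy equivalent to the map $M^\gamma:\CC[[t]]^h\to\CC[[t]]^{h'}$. In particular $H^0(E^\gamma_j)$ and $H^1(E^\gamma_j)$ are the kernel and cokernel of $M^\gamma$ modulo $t^j$.
\end{lem}
\begin{proof}
The module $\gamma H_0[[t]]$ is the graph of $\Phi$, so $\pi_--\Phi\pi_+$ identifies the target with $H_-[[t]]$. The differential becomes $-\Phi$ on $H^0(E)[[t]]$ and the inclusion on $W_1[[t]]$. Now cancel $W_1[[t]]$ and use $H_-/W_1=H^1(E)$.
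\end{proof}

Let $t^{e_1},\dots,t^{e_h}$, with $1\leq e_1\leq\cdots\leq e_h\leq\infty$, be the elementary divisors of $M^\gamma$, where $e_k=\infty$ stands for a zero column of the Smith normal form. By the lemma,
\begin{equation}\label{smith}
  h^0(E^\gamma_j)=\sum_{k=1}^h\min\{e_k,j\}.
\end{equation}
For $0\leq m<h$, the Brill--Noether locus $\{h^0>m\}$ is cut out on our arc by the minors of $M^\gamma$ of size $h-m$. So the \emph{order of contact} of $E^\gamma$ with this locus is
\begin{equation}\label{contact}
  e_1+\cdots+e_{h-m}=\sup_{j\geq1}\ \bigl(h^0(E^\gamma_j)-mj\bigr).
\end{equation}

Suppose that $\chi=0$. The theta function is the determinant of a complex computing the cohomology, so $\vartheta(E^\gamma)=\det M^\gamma$ up to a unit. For a stable bundle on a smooth curve this is the pull back of a local equation of the theta divisor of the moduli space (see \cite[Sect.\ 1]{ct}). We define
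$$
  \ord_E(\vartheta,X_D)=\min_{\gamma\in\Gamma_D}\ord_t\vartheta(E^\gamma).
$$
This does not depend on the coordinates or the trivializations. Since the $A_i$ can be rescaled, it is also the lowest degree in $t_1,\dots,t_n$ occurring in $\vartheta$ along some composition $\exp(t_1A_1)\cdots\exp(t_nA_n)$. It is therefore the usual order of a function with respect to a family of vector fields, as in \cite{bel}.

If $C$ is smooth and $r=1$, the flows commute and $\exp(tA)$ describes a straight line in the Jacobian, whose direction is the class of $A$ in $X_D$. In this case $\ord_E(\vartheta,X_D)$ is the multiplicity at $E$ of the restriction of Riemann's theta function to the affine space through $E$ with direction $X_D$.

\section{The space $H^0(E_j^\gamma)$}\label{core}

In this section $\chi$ is arbitrary. We consider three families of elements of $G_D$:
\begin{enumerate}
\item[(A)] the whole group $G_D$;
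\item[(B)] for $r\geq2$, the subgroup generated by the flows $\exp(tA)$ where $A\in\fa_D$ has coefficients in $\fg$; here $\fg=\mathfrak{sl}_r$, or $r$ is even and $\fg=\mathfrak{sp}_r$;
\item[(C)] for reduced $D$, the flows $\gamma_B=\exp(tB/z)$, where $B=(B_p)\in\gl_r(\CC)^P$.
\end{enumerate}

\begin{thm}\label{sections}
For all $\gamma\in G_D$ and $j\geq1$
$$
  h^0(E^\gamma_j)\geq\mu_j .
$$
Each of the families {\rm(A), (B), (C)} contains an element for which equality holds for all $j$. In {\rm(C)} this is so for all $B$ in a dense Zariski open set. Moreover, the supremum defining $\mu_j$ is attained by a divisor $F$ with $-(j-1)D\leq F\leq0$.
\end{thm}

Fix $j$ and work over $T=\CC[t]/(t^j)$. At the point $p$ give the monomial $z^nt^i$ the \emph{weight} $n+d_pi$. For $s$ in $H_T$ or $H'_T$, let $v_p(s)$ be the least weight occurring in the component of $s$ at $p$. For $c=(c_p)\in\Z^P$ and $F=-\sum c_p\,p$ put
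$$
  \Lambda_c=\{s\in H_T\mid v_p(s)\geq c_p\text{ for all }p\}=\bigoplus_{i=0}^{j-1}t^iH_{F+iD},
  \qquad U_c=U+\Lambda_c .
$$
All terms of an element of $G_D$ have non-negative weight. Hence $G_D$ preserves each $v_p$ and each $\Lambda_c$. Counting dimensions for each power of $t$ gives
\begin{equation}\label{count}
  \dim(W_T\cap\Lambda_c)-\dim U_c/U=\sum_{i=0}^{j-1}\delta(F+iD).
\end{equation}

Extend the pairing $T$-bilinearly. The annihilator of a $T$-submodule does not change if we keep only the coefficient of $t^{j-1}$ of the pairing. It follows that $U^\perp$ consists of the elements of $H'_T$ without poles and that
\begin{equation}\label{perp}
  \Lambda_c^\perp=\{s'\in H'_T\mid v_p(s')\geq N_p-c_p\text{ for all }p\},\qquad N_p=(j-1)d_p .
\end{equation}
For $0\leq c\leq N$ we have $\Lambda_N\subset U=U_N\subset U_c\subset\Lambda_0$. Define
$$
  K(\gamma,c)=\{s\in W_T\mid\gamma^{-1}s\in U_c\},\qquad
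  Q(\gamma,c)=\{s'\in W_T^\perp\mid s'\gamma\in U_c^\perp\}.
$$
These are the kernel and the dual of the cokernel of $W_T\to H_T/\gamma U_c$, so that
\begin{equation}\label{index}
  \dim K(\gamma,c)-\dim Q(\gamma,c)=j\chi+\dim U_c/U .
\end{equation}
They are also the kernels of the maps
\begin{equation}\label{findim}
\begin{aligned}
  W_T\cap\Lambda_0&\lra\Lambda_0/U_c, & s&\mapsto\gamma^{-1}s,\\
  W_T^\perp\cap\Lambda_N^\perp&\lra\Lambda_N^\perp/U_c^\perp, & s'&\mapsto s'\gamma,
\end{aligned}
\end{equation}
whose sources and targets are finite-dimensional and independent of $\gamma$. So their dimensions are upper semicontinuous when $\gamma$ depends polynomially on parameters.

Fix one of the three families. Call a member $\gamma$ \emph{general} if it minimizes $\dim K(\gamma,c)$ within the family for every $c$ with $0\leq c\leq N$. General members exist, because any finite set of members lies in a subfamily parametrized polynomially by an affine space. This is clear for (A) and (C). For (B), write the given members as words in the flows, concatenate the words, and replace each factor $\exp(tA_i)$ by $\exp(\tau_itA_i)$. For the same reason there are members which are general for finitely many given values of $j$ at once.

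By \eqref{index}, the number $q(c)=\dim Q(\gamma,c)$ is the same for all general $\gamma$. It is a non-decreasing function of $c$. The main point of the proof is the following proposition, in which $1_p\in\Z^P$ is the basis vector at $p$.

\begin{prop}\label{key}
Let $0\leq c\leq N$ and $p\in P$. Suppose that $c_p\geq1$ and $q(c-1_p)<q(c)$. Then $v_p(s)\geq c_p$ for every general $\gamma$ and every $s\in K(\gamma,c)$.
\end{prop}

\begin{proof}
Assume that $\gamma$ is general and that some $s\in K(\gamma,c)$ has $\alpha=v_p(s)<c_p$. Choose $s'\in Q(\gamma,c)\setminus Q(\gamma,c-1_p)$. By \eqref{perp}, $\beta=v_p(s')$ equals $N_p-c_p$. Hence
\begin{equation}\label{small}
  \alpha+\beta<(j-1)d_p .
\end{equation}
Put $\sigma=\gamma^{-1}s\in U_c$ and $\sigma'=s'\gamma\in U_c^\perp$, and let $\sigma_\alpha$ and $\sigma'_\beta$ be their parts of lowest weight at $p$. Neither has a pole, because $\alpha<c_p$ and $\sigma'\in U^\perp$. We regard them as non-zero vectors with entries in $\CC[z,t]$.

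\smallskip
\textsc{Step I:} Consider the families (A) and (B), and put $\fg=\gl_r$ for (A). We claim that
\begin{equation}\label{firstorder}
  \langle\sigma',X\sigma\rangle=0
\end{equation}
whenever $X=Bz^nt^i$ at $p$ and $X=0$ at the other points, where $B\in\fg$, $i\geq1$ and $n+d_pi\geq0$.

Let $\eta(\tau)$ be a polynomial curve in our group with $\eta(0)=1$. The first map in \eqref{findim}, taken for $\gamma\eta(\tau)$, has maximal rank at $\tau=0$. So $s$ extends, for small $\tau$, to a holomorphic family $s(\tau)=\gamma\eta(\tau)\sigma(\tau)\in W_T$ with $\sigma(\tau)\in U_c$. Both $\langle s',s(\tau)\rangle$ and $\langle\sigma',\sigma(\tau)\rangle$ vanish, whence
$$
  \langle\sigma',(\eta(\tau)-1)\sigma(\tau)\rangle=0 .
$$
Dividing by $\tau$ and letting $\tau\to0$ gives \eqref{firstorder} for $X=\frac{d\eta}{d\tau}(0)$.

For (A) it suffices to take $\eta=1+\tau X$. For (B) take $\eta=\kappa\exp(\tau tA_i)\kappa^{-1}$, where $\kappa=\exp(\tau_1tA_1)\cdots\exp(\tau_{i-1}tA_{i-1})$. Then \eqref{firstorder} holds for $X=t\kappa A_i\kappa^{-1}$, identically in $\tau_1,\dots,\tau_{i-1}$. Taking the coefficient of $\tau_1\cdots\tau_{i-1}$, we see that it holds for
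$$
  X=t^i[A_1,[A_2,\dots,[A_{i-1},A_i]\dots]].
$$
Since $[\fg,\fg]=\fg$, the span of these elements contains all $X$ in the claim.

\smallskip
\textsc{Step II:} For each of our Lie algebras, $\fg x=\CC^r$ for every non-zero $x\in\CC^r$. Evaluating $\sigma_\alpha$ and $\sigma'_\beta$ at a point of $\CC^2$ where neither vanishes, we find $B\in\fg$ such that the polynomial $\sigma'_\beta B\sigma_\alpha$ is non-zero. Let $z^nt^i$ be one of its monomials. Then $n\geq0$ and $n+d_pi=\alpha+\beta$. By \eqref{small} we have $i<j-1$, and
$$
  X=Bz^{-1-n}t^{j-1-i}
$$
has weight $(j-1)d_p-1-\alpha-\beta\geq0$. So \eqref{firstorder} applies to $X$. But the coefficient of $t^{j-1}$ in $\langle\sigma',X\sigma\rangle$ is the coefficient of $z^nt^i$ in $\sigma'_\beta B\sigma_\alpha$, which is not zero. This contradiction settles (A) and (B).

\smallskip
\textsc{Step III:} Consider the family (C), so that $d_p=1$. Keep the matrices at the points other than $p$ fixed, and write $B$ for the variable matrix at $p$. Both maps in \eqref{findim} have maximal rank at $\gamma$. By Cramer's rule, $s$ and $s'$ are therefore values of polynomial maps
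$$
  B\mapsto s(B)\in K(\gamma_B,c),\qquad B\mapsto s'(B)\in Q(\gamma_B,c).
$$
Define $\sigma(B)$ and $\sigma'(B)$ as before. Replace $\alpha$ and $\beta$ by the minima of $v_p(s(B))$ and $v_p(s'(B))$; the inequalities $\alpha<c_p$ and \eqref{small} remain true. Setting $t=1$ in the part of $\sigma(B)$ of weight $\alpha$ and in the part of $\sigma'(B)$ of weight $\beta$ at $p$, we get non-zero vectors $f(B,z)$ and $f'(B,z)$ of polynomials in $B$ and $z$.

For any two matrices $B$ and $B'$ we have $\langle s'(B'),s(B)\rangle=0$, because $s(B)\in W_T$ and $s'(B')\in W_T^\perp$. The points other than $p$ contribute nothing to this pairing, since $\gamma_B=\gamma_{B'}$ there and $U_c$ is a direct sum over the points of $P$. Hence
$$
  \Res_p\,\sigma'(B')\,e^{-tB'/z}e^{tB/z}\,\sigma(B)\,dz=0\quad\text{in }T.
$$
By \eqref{small}, $\alpha+\beta+1<j$, so we may take the coefficient of $t^{\alpha+\beta+1}$. The monomial $z^{-1}t^{\alpha+\beta+1}$ has weight $\alpha+\beta$, so only the parts of lowest weight contribute. We obtain
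\begin{equation}\label{bilinear}
  \Res_{z=0}\,f'(B',z)\,e^{-B'/z}e^{B/z}f(B,z)\,dz=0\qquad\text{for all }B,B'.
\end{equation}

\smallskip
\textsc{Step IV:} We show that \eqref{bilinear} is impossible. Write $B=k\diag(x)k^{-1}$ with $(k,x)\in\mathrm{GL}_r\times\CC^r$. Let $\sum_nu_n(k,x)z^n$ and $\sum_nu'_n(k,x)z^n$ be the first components of $k^{-1}f(B,z)$ and of $f'(B,z)k$. Neither vanishes identically. Indeed, permuting the columns of $k$ together with the entries of $x$ fixes $B$ and permutes the components, and diagonalizable matrices are dense. Let $m$ and $m'$ be the least indices with $u_m\not\equiv0$ and $u'_{m'}\not\equiv0$.

Take $B'=k\diag(x')k^{-1}$ with $x'=(x_1-\varepsilon,x_2,\dots,x_r)$. Then
$$
  e^{-B'/z}e^{B/z}=k\diag(e^{\varepsilon/z},1,\dots,1)k^{-1},
$$
and \eqref{bilinear} becomes
$$
  \sum_{n\geq m,\ n'\geq m'}u_n(k,x)\,u'_{n'}(k,x')\,\frac{\varepsilon^{n+n'+1}}{(n+n'+1)!}=0 .
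$$
Divide by $\varepsilon^{m+m'+1}$ and put $\varepsilon=0$. This gives $u_mu'_{m'}\equiv0$ on the irreducible variety $\mathrm{GL}_r\times\CC^r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
For any $\gamma\in G_D$ and $c\in\Z^P$, the kernel of the map
$$
  W_T\cap\Lambda_c\lra U_c/U,\qquad s\mapsto\gamma^{-1}s,
$$
is contained in $H^0(E^\gamma_j)$. With \eqref{count} this proves the inequality.

Now let $\gamma$ be general in one of the families. Choose $c$ minimal such that $0\leq c\leq N$ and $q(c)=q(N)$. Every $s\in K(\gamma,c)$ satisfies $v_p(s)\geq c_p$ for all $p$. For $c_p\geq1$ this is Proposition \ref{key}, and for $c_p=0$ it follows from $U_c\subset\Lambda_0$. Thus $K(\gamma,c)=W_T\cap\Lambda_c$. By \eqref{index} and \eqref{count}, with $F=-\sum c_p\,p$,
$$
  h^0(E^\gamma_j)=j\chi+q(N)=j\chi+q(c)=\sum_{i=0}^{j-1}\delta(F+iD)\leq\mu_j .
$$
So equality holds for this $j$, and $F$ attains $\mu_j$.

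It remains to treat all $j$ at once. Any finitely many of the $\mu_j$ are attained by a single $\gamma$. By \eqref{smith}, the differences $\mu_{j+1}-\mu_j$ are therefore non-negative and non-increasing, hence constant from some $j_0$ on. Take $\gamma$ general for all $j\leq j_0+1$; in (C) this is a dense open condition on $B$. The function $j\mapsto h^0(E^\gamma_j)$ is concave and agrees with $\mu_j$ at $j_0$ and $j_0+1$. So it is at most $\mu_j$, and hence equal to $\mu_j$, for all larger $j$.
\end{proof}

\section{Formulas for the orders of vanishing and of contact}\label{formulas}

\begin{thm}\label{order}
Suppose that $r\geq2$ or that $D$ is reduced.
\begin{enumerate}
\item If $\chi=0$, then $\ord_E(\vartheta,X_D)$ is finite and
$$
  \ord_E(\vartheta,X_D)=\nu(E,D)=\max_{F,\,j}\ \sum_{i=0}^{j-1}\Bigl(h^0(E(F+iD))-r\deg(F+iD)^+\Bigr).
$$
\item For any $\chi$ and $0\leq m<h$, the least order of contact of a deformation $E^\gamma$, $\gamma\in\Gamma_D$, with the locus $\{h^0>m\}$ is
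$$
  \sup_{F,\,j}\ \sum_{i=0}^{j-1}\bigl(\delta(F+iD)-m\bigr).
$$
\end{enumerate}
If $r\geq2$, these orders are attained with $\det\gamma=1$. If $D$ is reduced, they are attained along the single flow $\exp(tB/z)$, for general $B$.
\end{thm}
\begin{proof}
The families (B) and (C) are contained in $\Gamma_D$. Apply Theorem \ref{sections}, together with \eqref{smith}, \eqref{contact} and Lemma \ref{finite}.
\end{proof}

We make this explicit when $D$ is supported at one point.

\begin{prop}\label{onepoint}
\begin{enumerate}
\item Let $\chi=0$ and $d\geq1$. Then
$$
  \nu(E,dp)=\max_{0\leq u<d}\ \sum_{n\equiv u\bmod d}\min\{h^0(E(np)),h^1(E(np))\}.
$$
This number is $\ord_E(\vartheta,X_{dp})$ if $r\geq2$ or $d=1$.
\item Let $\chi$ be arbitrary and $D=p$, and put $b_k=\infty$ for $k>h'$. Along the flow $\exp(tB/z)$ with $B$ general,
$$
  e_k=a_k+b_k+1,\qquad k=1,\dots,h .
$$
\end{enumerate}
\end{prop}
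\begin{proof}
If $\chi=0$, then \eqref{delta} gives $\delta(np)=\min\{h^0(E(np)),h^1(E(np))\}\geq0$, and (1) follows.

For (2) we may assume $h>0$. The intervals of integers $I_k=[-a_k,b_k]$, $k\leq h$, are nested. We have $\delta(np)=\#\{k\mid a_k\geq-n\}$ for $n\leq0$, and $\delta(np)=h-\#\{k\leq h'\mid b_k<n\}$ for $n\geq0$. So $\delta(np)$ is at most the number of the $I_k$ which contain $n$, with equality when $n\leq b_h$. For an interval $J$ of $j$ integers this yields
$$
  \sum_{n\in J}\delta(np)\leq\sum_{k=1}^h\#(J\cap I_k)\leq\sum_{k=1}^h\min\{a_k+b_k+1,j\}.
$$
We can choose $J\subset(-\infty,b_h]$ so that it contains or is contained in each $I_k$, and then equality holds throughout. Hence the right hand side is $\mu_j$. Now compare Theorem \ref{sections} with \eqref{smith}.
\end{proof}

For $r=d=1$, part (1) is Formula \eqref{SW}. In \cite{sw,bv} the order is written as $\sum_{i\geq0}(i-s_i)$, where $s_0<s_1<\cdots$ are the integers $s$ with $h^0(\cL((s+1)p))>h^0(\cL(sp))$. This set arises from $\{0,1,2,\dots\}$ by removing the $b_k$ and adding the $-a_k-1$. So that sum equals $\sum_k(a_k+b_k+1)$, and part (2) identifies each of its terms as the exponent of an elementary divisor.

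The case $j=2$ of Theorem \ref{sections} tells us when $X_D$ is not contained in the tangent cone of the theta divisor, with no restriction on $r$ or $D$.

\begin{prop}\label{cone}
Let $\chi=0$. Then $\ord_E(\vartheta,X_D)\geq h^0(E)$, with equality if and only if
$$
  h^0(E(-D_1))+h^1(E(D_2))\leq h^0(E)
$$
for every decomposition $D=D_1+D_2$ with $D_1,D_2\geq0$.
\end{prop}
\begin{proof}
By \eqref{smith}, $\sum e_k\geq h$, with equality exactly when $h^0(E^\gamma_2)=h$. The groups $G_D$ and $\Gamma_D$ agree modulo $t^2$. By Theorem \ref{sections} for the family (A), the minimum of $h^0(E^\gamma_2)$ over $\Gamma_D$ is thus the maximum of $\delta(-D_1)+\delta(D_2)$. Now use \eqref{delta}.
\end{proof}

When $\deg D$ is large, one of the two terms always vanishes and the other is at most $h$. We recover the theorems of Riemann and Laszlo.

\section{Non-reduced divisors}\label{nonred}

Assume $\chi=0$. For non-reduced $D$, Theorem \ref{order} leaves two questions open: whether the formula holds in rank one, and whether a single flow suffices in higher rank. We answer both by computing a coefficient of $\vartheta$ along a flow. Choose the bases of Section \ref{def} so that $s_k\in H^0(E(-a_kD))$ and $s'_l\in H^1(E(b_lD))^*$. For $A\in\fa_D$ put
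$$
  \Delta(A)=\det\left(\frac{\langle s'_l,A^{a_k+b_l+1}s_k\rangle}{a_k+b_l+1}\right)_{1\leq k,l\leq h}.
$$
Let $w=(z^{d_p})_{p\in P}$ be the local equation of $D$, let $V=H_0/wH_0$, and let $\bar A$ be the endomorphism of $V$ induced by $wA$. Then $\Delta(A)$ depends only on $\bar A$ and on the \emph{leading coefficients} $w^{-a_k}s_k$ and $w^{-b_l}s'_l$, taken modulo $w$. These are paired by $(y,x)=\langle y,w^{-1}x\rangle$.

\begin{prop}\label{leading}
Along the flow $\exp(tA)$ the order of $\vartheta$ is at least $\sum_k(a_k+b_k+1)$, with equality if and only if $\Delta(A)\neq0$.
\end{prop}
\begin{proof}
Filter $H[[t]]$ by the submodules $\prod_it^iw^{m-i}H_0$, $m\in\Z$. The maps $\gamma=\exp(tA)$ and $\pi_\pm$ preserve this filtration, and so does $S^{-1}=\sum_n(1-S)^n$. On the graded pieces $\prod_it^iw^{m-i}V$, the map $\gamma$ acts as $e^{t\bar A/w}$, while $\pi_+$ and $\pi_-$ are the projections on the non-negative and on the negative powers of $w$. There $S^{-1}$ acts as $\pi_+e^{-t\bar A/w}$. For $x\in V$ and $a\geq0$, the map induced by $\Phi$ therefore sends $w^ax$ to
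$$
  \pi_-\,e^{t\bar A/w}\sum_{i=0}^a\frac{(-t\bar A)^i}{i!}\,w^{a-i}x .
$$
For $b\geq0$ and $n=a+b+1$, the coefficient of $w^{-b-1}$ in this expression is
$$
  t^n\bar A^nx\sum_{i=0}^a\frac{(-1)^i}{i!\,(n-i)!}=\frac{(-1)^a}{a!\,b!\,n}\,t^n\bar A^nx .
$$
Since $s'_l$ annihilates $w^{-b_l}H_0$, we conclude, with $n=a_k+b_l+1$, that
$$
  \langle s'_l,\Phi s_k\rangle=\frac{(-1)^{a_k}}{a_k!\,b_l!}\,\frac{\langle s'_l,A^ns_k\rangle}{n}\,t^n+O(t^{n+1}).
$$
Taking the determinant proves the assertion.
\end{proof}

\begin{rem}
For $D=p$, it follows that the flows $\exp(tB/z)$ which attain $\ord_E(\vartheta,X_p)$ are exactly those with $\Delta(B/z)\neq0$. In rank one $\Delta(1/z)$ is a non-zero multiple of a Cauchy determinant, which gives a second proof of \eqref{SW}.
\end{rem}

\begin{rem}
In rank one, Theorem \ref{sections} gives $\ord_\cL(\vartheta,X_D)\geq\nu(\cL,D)$ for every $D$. On a smooth curve, the family (A) shows that $\nu(\cL,D)$ is exactly the least order of $\vartheta$ along the formal arcs $\cL+\sum_{i\geq1}t^ix_i$ with $x_i\in X_{iD}$.
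\end{rem}

At general points, Formula \eqref{main} holds in rank one for all multiplicities.

\begin{prop}\label{generalpoints}
Let $C$ be smooth and $\cL\in\Theta$. Let $D=\sum d_ip_i$ have degree $d$, the points $p_i$ being general. Write $h^0(\cL)=qd+\rho$ with $0\leq\rho<d$. Then
$$
  \ord_\cL(\vartheta,X_D)=\nu(\cL,D)=dq^2+\rho(2q+1).
$$
\end{prop}
\begin{proof}
A linear system has finitely many inflection points. Choosing the $p_i$ one after the other, we get $h^0(\cL(-F))=h^1(\cL(F))=\max\{h-\deg F,0\}$ for all $F\geq0$ supported on $P$. So both vanishing sequences contain each of $0,\dots,q-1$ exactly $d$ times, and $q$ exactly $\rho$ times. Thus $\sum(a_k+b_k+1)=dq^2+\rho(2q+1)$. By Lemma \ref{finite}, Theorem \ref{sections} and Proposition \ref{leading}, it suffices to find $A$ with $\Delta(A)\neq0$.

Identify $V$ with the ring $\mathcal O_D$, and fix $0\leq D_1\leq D$ of degree $\rho$. For each $m<q$, the leading coefficients of the $s_k$ with $a_k=m$ form a basis of $V$. Those with $a_k=q$ form a basis of a subspace $V_1$ which maps isomorphically onto $\mathcal O_{D_1}$. The same holds for the $s'_l$, with a subspace $V'_1$. So $\Delta(A)$ is the determinant of the bilinear form
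$$
  \sum_{m,n=0}^q\frac{(\bar A^{n+1}y_n,\bar A^mx_m)}{m+n+1},\qquad
  y\in V^q\oplus V'_1,\quad x\in V^q\oplus V_1 .
$$
Suppose that $\bar A$ is a unit. The matrix $\bigl(1/(m+n+1)\bigr)$ is positive definite, so we can eliminate the first $q$ blocks. What remains is a non-zero multiple of the form $(y,\bar A^{2q+1}x)$ on $V'_1\times V_1$. Now the form $(y,ux)$ on $V'_1\times V_1$ is non-degenerate when $u$ is a local equation of $D-D_1$, because it is then the residue pairing of $\mathcal O_{D_1}$. Hence it is non-degenerate for a general unit $u$, and every unit is a $(2q+1)$-st power.
\end{proof}

At special points, no formula in terms of the numbers $h^0(\cL(F))$ exists.

\begin{prop}\label{noformula}
There are two triples $(C,p,\cL)$, with $C$ smooth of genus $5$ and $\cL\in\Theta$, which have the same numbers $h^0(\cL(np))$ for all $n\in\Z$, and such that $\ord_\cL(\vartheta,X_{2p})=\nu(\cL,2p)=4$ for the first and $\ord_\cL(\vartheta,X_{2p})>4$ for the second.
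\end{prop}
\begin{proof}
In both examples $H^0(\cL)$ and $H^0(\oc\otimes\cL^{-1})$ will have bases $s,\varphi s$ and $s',\psi s'$ such that, at $p$,
$$
  \varphi=z^2+O(z^4),\qquad\psi=z^2+O(z^4),\qquad ss'=(1+\kappa z+\cdots)\,dz .
$$
The orders of vanishing $0,2$ of these bases determine all $h^0(\cL(np))$, and give $\nu(\cL,2p)=4$. Along $D=2p$ both vanishing sequences are $(0,1)$. For $A=z^{-2}(x+yz+\cdots)$ we find
$$
  \Delta(A)=(\kappa x+y)\Bigl(\frac{\kappa x^3}3+x^2y\Bigr)-\Bigl(\frac{\kappa x^2}2+xy\Bigr)^2=\frac{\kappa x^3(\kappa x+4y)}{12}.
$$
By Proposition \ref{leading}, the order is $4$ if $\kappa\neq0$ and is larger if $\kappa=0$.

First let $\varphi:C\to\mathbb P^1$ be a simply branched triple cover of genus $5$, and let $\mathcal T=\varphi^*\mathcal O(1)$. By Riemann--Roch, $\oc=\mathcal T^2(q_1+q_2)$ for some points $q_1,q_2$. Put $\cL=\mathcal T(q_1)$, so that $\oc\otimes\cL^{-1}=\mathcal T(q_2)$. As $C$ is not hyperelliptic, Clifford's theorem gives $h^0(\cL)=2$. There are $14$ branch points, so we may assume that $\varphi^{-1}(0)=2p+p'$ contains neither $q_1$ nor $q_2$. Take $\psi=\varphi=z^2$, and let $s$ and $s'$ have divisors $\varphi^{-1}(\infty)+q_1$ and $\varphi^{-1}(\infty)+q_2$. The trace of $ss'$ is a holomorphic differential on $\mathbb P^1$, so it vanishes. At $0$, the two sheets through $p$ contribute $\kappa\,d\varphi$ to it, and the sheet through $p'$ contributes a non-zero amount. Hence $\kappa\neq0$.

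Next let $\pi:C\to Y$ be a double cover of an elliptic curve with $8$ branch points, and let $p$ be a ramification point. Then $\oc=\pi^*\mathcal N$ with $\deg\mathcal N=4$. Put $\cL=\pi^*\mathcal M$ with $\mathcal M$ general of degree $2$. Since $\pi_*\OC=\mathcal O_Y\oplus\mathcal N^{-1}$, the systems $|\cL|$ and $|\oc\otimes\cL^{-1}|$ are the pull backs of the pencils $|\mathcal M|$ and $|\mathcal N\otimes\mathcal M^{-1}|$, which are unramified at $\pi(p)$. Choose $z$ odd under the covering involution. Then $\varphi$ and $\psi$ are even, with double zeros at $p$. The differential $ss'$ has an invariant divisor, so it is an eigenvector of the involution. Hence $\kappa=0$.
\end{proof}

Finally, for non-reduced $D$ compositions of flows are needed in every rank $r\geq2$.

\begin{prop}
For every $r\geq2$ there are a smooth pointed curve $(C,p)$ and a vector bundle $E$ of rank $r$ with $\chi=0$ such that $\vartheta$ has order greater than $\nu(E,2p)$ along each flow $\exp(tA)$, $A\in\fa_{2p}$.
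\end{prop}
\begin{proof}
Let $C$ be hyperelliptic of genus $g=4r-1$, let $p$ be a Weierstrass point, and choose $z$ so that $w=z^2$ is a rational function of degree two. Take a line bundle $\mathcal M$ of degree $g-1$ without sections, and put
$$
  E=\OC(2p)\oplus\mathcal M(4p)^{\oplus(r-1)} .
$$
Then $h=h'=4r-2$. For $n=0,-1,-2,-3,-4$ the numbers $\delta(np)$ are $4r-2$, $3r-2$, $2r-1$, $r-1$, $0$, and $\delta((2i-1)p)=\delta(2ip)$ for $i\geq1$. So the maximum in Proposition \ref{onepoint}(1) is attained at $u=0$. This means that $\nu(E,2p)=\sum(a_k+b_k+1)$, the sequences being taken along $D=2p$. By Proposition \ref{leading} we must show that $\Delta$ vanishes identically, and we may assume that $\bar A$ is general.

We have $H^0(E)=w^{-1}H^0(E(-D))\oplus H^0(E(-D))$. Hence the leading coefficients with $a_k=0$ and those with $a_k=1$ span the same hyperplane $V_1$ of the $2r$-dimensional space $V$. As a basis of $H^1(E)^*=H^0(\oc(-2p))$ we can take $s'_l=w^{l-1}s'_1$, so all $s'_l$ have the same leading coefficient $y$. Moreover $(y,V_1)=0$, because $w^{-2}H^0(E(-D))\subset W$ and $s'_1\in W^\perp$.

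A general $\bar A$ is diagonalizable over $\CC[z]/(z^2)$. An eigenmodule has dimension two over $\CC$, so it contains a non-zero $x\in V_1$, and $(\bar A-\lambda)^2x=0$ for some $\lambda\in\CC$. As $(y,x)=0$, it follows that
$$
  \frac{(y,\bar A^nx)}{n}=\lambda^{n-1}(y,\bar Ax)\qquad\text{for all }n\geq1 .
$$
Choose the basis $(s_k)$ to contain a section with $a_k=0$ and a section with $a_k=1$ which both have leading coefficient $x$. The two corresponding columns of the matrix defining $\Delta(A)$ are proportional, so $\Delta(A)=0$.
\end{proof}

\end{document}
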